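\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Ss}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Rr}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{\sc Exterior mass, compact supports and the instability of droplets\\ for the critical mass thin film equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the nonlinear stability problem for the steady droplets of the mass-critical unstable thin film equation with linear mobility, in every dimension. These droplets minimize the energy at the critical mass, and in dimension one they are known to be linearly stable. We prove that they are unstable and that none of them attracts an open set of data. A dissipative solution of critical mass and finite second moment either converges to a droplet or decays to zero. Convergence is possible only if the solution is supported in one fixed ball at all times, the initial time included. Hence every initial datum without compact support decays, however close it is to a droplet. The proof uses a second Lyapunov functional that rules out concentration, together with two estimates on the mass outside the droplet: this mass is bounded by the energy, and it can be absorbed only at a rate quadratic in its size.
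\end{abstract}

\centerline{Mathematics subject classification numbers: 35K65, 35B35, 35B40, 76A20}

\section{Introduction}

\subsection{The unstable thin film equation and its critical mass}

The long-wave unstable thin film equation describes the height $h\ge0$ of a viscous layer that is flattened by surface tension and pulled into droplets by a second order force. With linear mobility it reads
\begin{equation}\label{eq}
\partial_t h=-\dv\big(h\,\nabla(\Delta h+h^{m-1})\big),\qquad t>0,\ x\in\R^d .
\end{equation}
The same equation is studied as a fourth order aggregation-diffusion model \cite{CEFF}. It conserves the mass $M=\int h$, and it is the gradient flow, in the $2$-Wasserstein metric, of
\[
E[h]=\frac12\int|\nabla h|^2\dd x-\frac1m\int h^m\dd x .
\]
Throughout the paper $d\ge1$ is arbitrary, and
\[
m:=2+\frac2d,\qquad N:=d+2 .
\]
For this exponent, both terms of $E$ are multiplied by $\lambda^{-N}$ under the mass preserving dilation $h\mapsto\lambda^{-d}h(\cdot/\lambda)$. Which of them wins therefore depends on the mass. The threshold is given by the following known result. It is due to Sz.-Nagy \cite{Nagy} for $d=1$. For $d\ge2$ see \cite{LW,LW2}; the description of the cases of equality rests on \cite{BZ,PS,ST}.

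\begin{lm}[Sharp Gagliardo--Nirenberg inequality]\label{gn}
There is a number $M_c>0$ such that, for all non-negative $f\in L^1\cap H^1(\R^d)$,
\begin{equation}\label{GN}
E[f]\ge\frac12\Big(1-\big(\|f\|_1/M_c\big)^{2/d}\Big)\int|\nabla f|^2\dd x .
\end{equation}
The non-negative functions of mass $M_c$ with $E=0$ are the translates of
\[
U_\lambda(x)=\lambda^{-d}U(x/\lambda),\qquad\lambda>0,
\]
where $U$ is a radial function that is positive in the unit ball $B_1$ and vanishes outside it.
\end{lm}

We call the translates of the $U_\lambda$ {\em droplets}. They minimize $E$ at mass $M_c$, so they are stationary solutions.

In dimension one, the critical exponent was identified by Bertozzi and Pugh, who also constructed solutions that blow up \cite{BP1,BP2}. Witelski, Bernoff and Bertozzi \cite{WBB} identified $M_c$ and studied the droplets and the self-similar solutions on either side of it; see also \cite{SP}. Global solutions for $M<M_c$ were obtained in higher dimensions in \cite{LW,CEFF}.

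At $M=M_c$, Slep\v cev \cite{Sl} proved that the one dimensional droplets are {\em linearly stable}. The energy cannot turn this into a nonlinear statement, because it vanishes on the whole non-compact family $\{U_\lambda\}$. We know of no earlier result that decides whether a solution starting near a droplet stays near it. The second order models with a critical mass do not suggest a single answer. For the planar Keller--Segel system, solutions of finite second moment concentrate in infinite time \cite{BCM}, while each steady state has a basin of attraction \cite{BCC}. For the degenerate model of \cite{BCL}, whose steady states have compact support, radial compactly supported solutions converge to a steady state \cite{Yao}.

We show that for \eqref{eq} the droplets are unstable, and that the typical solution of critical mass decays.

\subsection{The second Lyapunov functional}

Let $\X_M$ be the set of non-negative $f\in H^1(\R^d)$ of mass $M$ with
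\[
I[f]:=\int|x|^2f\dd x<\infty .
\]
We give it the norm of $H^1\cap L^1((1+|x|^2)\dd x)$. For a vector field $\xi$ with bounded first and second derivatives, set
\begin{equation}\label{stress}
\Ss[f;\xi]=\int\Big\{\nabla f\cdot D\xi\,\nabla f+\Big(\frac12|\nabla f|^2-\frac{m-1}{m}f^m\Big)\dv\xi+f\,\nabla f\cdot\nabla\dv\xi\Big\}\dd x .
\end{equation}
This is the rate at which $E$ decreases when $f$ is transported by $\xi$. For smooth $f$ it equals $\int f\,\xi\cdot\nabla(\Delta f+f^{m-1})$. Accordingly, we define the dissipation by
\[
\D[f]=\sup_{\xi\in C_c^\infty}\Big\{2\Ss[f;\xi]-\int f|\xi|^2\dd x\Big\}.
\]

\begin{defi}[Dissipative solutions]\label{sol}
A {\em dissipative solution} of mass $M$ is a curve $h:[0,\infty)\to\X_M$, continuous in $L^1$ and locally bounded in $\X_M$, with the following two properties.
\begin{itemize}
\item[(i)] For all $\phi\in C_c^\infty(\R^d)$ and $0\le s\le t$,
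\begin{equation}\label{weak}
\int\phi\,h(t)\dd x-\int\phi\,h(s)\dd x=\int_s^t\Ss[h(\sigma);\nabla\phi]\dd\sigma .
\end{equation}
\item[(ii)] There is a set $\Sigma\subset[0,\infty)$ of full measure, containing $0$, such that for $s\in\Sigma$ and $t\ge s$,
\begin{equation}\label{edi}
E[h(t)]+\int_s^t\D[h(\sigma)]\dd\sigma\le E[h(s)] .
\end{equation}
\end{itemize}
\end{defi}

Every datum in $\X_{M_c}$ generates such a solution, as we check in Section 5. Our theorems hold for {\em all} dissipative solutions. They use neither uniqueness nor any regularity of the contact line.

Since $\Ss[f;x]=NE[f]$, the second moment increases along solutions of critical mass. This does not prevent concentration, because a vanishing amount of mass can carry the second moment. We therefore use a moment of linear growth. Fix a smooth function $\beta:[0,\infty)\to(0,1]$ with $\beta(s)=1$ for $s\le1$ and $\beta(s)=s^{-2}$ for $s\ge2$. Let $\varphi''=\beta$ with $\varphi(0)=\varphi'(0)=0$, and define
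\[
\phi_r(x)=r^2\varphi(|x|/r),\qquad \Hh_r[f]=\int\phi_r f\dd x .
\]
The function $\phi_r$ is convex, equals $|x|^2/2$ in $B_r$, and satisfies $\phi_r\le Cr|x|$.

We shall prove that $\Hh_r$ is non-decreasing along the flow {\em whenever it is small compared with $r^2$}. Thus mass that has spread out cannot gather again. Pairing a sharp inequality with a second monotone quantity that limits concentration is a technique used in \cite{BCC} for the Keller--Segel system, with a different functional.

\subsection{The main results}

The center of mass is conserved, so we may place it at the origin.

\begin{thm}[Convergence or decay]\label{main}
Let $h$ be a dissipative solution of mass $M_c$ with center of mass $0$. Then exactly one of the following holds.
\begin{itemize}
\item[{\rm(A)}] There is $\lambda>0$ such that $h(t)\to U_\lambda$ in $L^1\cap H^1$ as $t\to\infty$. In this case
\begin{equation}\label{supp}
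\supp h(t)\subset\overline B_{C\lambda}\qquad\text{for all }t\ge0,
\end{equation}
where $C$ depends only on $d$, and $\supp h(t)$ converges to $\overline B_\lambda$ in the Hausdorff distance.
\item[{\rm(B)}] $\|h(t)\|_{H^1}\to0$ and $\int|x|\,h(t)\dd x\to\infty$ as $t\to\infty$.
\end{itemize}
In particular, {\rm(B)} holds whenever $h(0)$ does not have compact support.
\end{thm}

The next theorem shows that distant tails are not needed for instability. It is enough to perturb the droplet slightly beyond its contact line.

\begin{thm}[Solutions that stay near a droplet]\label{inst}
For every $\ell>0$ there is $\kappa>0$ such that each dissipative solution of mass $M_c$ with
\[
\sup_{t\ge0}\|h(t)-U\|_1\le\kappa
\]
is supported in $\overline B_{1+\ell}$ for all $t\ge0$.
\end{thm}

\begin{cl}[Instability of the droplets]\label{cor}
Let $f\in\X_{M_c}$ and $h_0^s=(1-s)U+sf$ for $0<s<1$.
\begin{itemize}
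\item[{\rm(i)}] If $f$ is not supported in $\overline B_1$, there is $\kappa>0$, independent of $s$, such that every dissipative solution with datum $h_0^s$ satisfies $\sup_t\|h(t)-U\|_1>\kappa$.
\item[{\rm(ii)}] If $f$ does not have compact support, every such solution tends to $0$ in $H^1$.
\item[{\rm(iii)}] There is a dense $G_\delta$ subset of $\X_{M_c}$ from which all dissipative solutions tend to $0$ in $H^1$. In particular, no droplet attracts an open set of data.
\end{itemize}
\end{cl}

The mechanism is as follows. Suppose that a small mass $\eta$ lies outside a droplet of unit size. The droplet then lacks this mass, so $E\gtrsim\eta$, and the second moment grows at rate at least $c\eta$. The droplet can absorb the exterior mass, but the mobility is small there, and absorption proceeds at rate at most $C\eta^2$. This suggests $\eta\gtrsim1/t$, which is not integrable, so the second moment cannot remain bounded.

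To prove this we must compare the exterior masses at different radii. We do so with Stampacchia's iteration, which is a standard tool for the supports of thin films \cite{DGG}. Here it runs backward from $t=\infty$. Weighted integral inequalities have also been used to bound the supports of thin films from below, by Fischer \cite{Fi}.

\subsection{Further developments}

Theorem~\ref{main} does not say which alternative holds for a given compactly supported datum. We do not construct non-stationary solutions of type (A), and we do not determine the decay rate in (B). The proof relies on the linear mobility through the identity $\Ss[f;x]=NE[f]$, so other mobilities require a different argument.

\subsection{A brief outline of the rest of the paper}

Section 2 collects the consequences of homogeneity. In Section 3 we bound the exterior mass by the energy and prove the monotonicity of $\Hh_r$. Section 4 contains the absorption estimate and the proofs of the main results. Section 5 constructs dissipative solutions. Unless stated otherwise, the constants $c,C>0$ depend only on $d$.

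\section{Moments and almost optimizers}

By multiplying with cut-offs and using dominated convergence, \eqref{weak} extends to all $\phi\in C^3$ with bounded second and third derivatives. Affine $\phi$ give the conservation of the center of mass.

For a dissipative solution $h$ we write $I(t)=I[h(t)]$ and
\[
e(t)=\inf\{E[h(s)]:\ s\in\Sigma,\ s\le t\}.
\]
By \eqref{edi}, the function $e$ is non-increasing, $E[h(t)]\le e(t)$ for all $t$ with equality on $\Sigma$, and $e'\le-\D[h]$ almost everywhere.

\begin{lm}[Energy and second moment]\label{mom}
Let $h$ be a dissipative solution of mass $M\le M_c$. Then $I$ is non-decreasing, and
\begin{equation}\label{mom1}
2Nt\,e(t)\le I(t)-I(0),\qquad e(t)I(t)^{N/2}\le e(0)I(0)^{N/2}.
\end{equation}
Moreover $e(t)I(t)\le e(0)I(0)$, both $e(t)$ and $e(t)I(t)$ tend to $0$ as $t\to\infty$, and $\int_0^\infty e^2\dd t<\infty$.
\end{lm}

\noindent{\bf Proof:} We have $e\ge0$ by \eqref{GN}. Taking $\phi=|x|^2$ gives $I'=2Ne$ almost everywhere. Since $e$ is non-increasing, the first inequality follows.

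Taking for $\xi$ multiples of cut-offs of $x$ in the definition of $\D$ gives $N^2e^2\le I\,\D[h]$ almost everywhere. The singular part of $\dd e$ is non-positive, so in the sense of measures
\[
\dd\big(eI^{N/2}\big)\le I^{N/2}\big(-\D[h]+N^2e^2/I\big)\dd t\le0 .
\]
This is the second inequality. Because $I$ is non-decreasing and $N>2$, it implies $eI\le e(0)I(0)$.

Eliminating $I$ between the two inequalities gives $e(t)\le Kt^{-N/(N+2)}$, with $K$ depending on $h(0)$. As $N\ge3$, the function $e^2$ is integrable. Finally, $eI=e^{1-2/N}(eI^{N/2})^{2/N}\to0$. \hfill$\square$

\medskip
The next lemma is the usual concentration-compactness argument \cite{Lions}. Let $r_0$ be defined by $\|\nabla U_{r_0}\|_2=1$.

\begin{lm}[Almost optimizers]\label{cc}
Let $f_k\ge0$ satisfy $\|f_k\|_1\le M_c$, $\|\nabla f_k\|_2=1$ and $E[f_k]\to0$. Then a subsequence converges, after translations, to $U_{r_0}$ in $L^1\cap H^1$.
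\end{lm}

\noindent{\bf Proof:} The sequence is bounded in $H^1$, and $\int f_k^m\to m/2$. The exponent $m$ lies strictly between $2$ and the Sobolev exponent. By Lions' lemma, after translations and extraction, $f_k\to f\ne0$ weakly in $H^1$ and almost everywhere. The Brezis--Lieb lemma \cite{BL} gives
\[
E[f_k]=E[f]+E[\,|f_k-f|\,]+o(1),\qquad \|f_k-f\|_1\le M_c-\|f\|_1+o(1).
\]
By \eqref{GN}, $E[f]\ge0$ and $E[\,|f_k-f|\,]\ge c_f\|\nabla(f_k-f)\|_2^2$ for large $k$, with $c_f>0$. Hence $\nabla f_k\to\nabla f$ in $L^2$ and $E[f]=0$. Then \eqref{GN} forces $\|f\|_1=M_c$, so $f_k\to f$ in $L^1$. By Lemma~\ref{gn}, $f$ is a translate of $U_{r_0}$. \hfill$\square$

\medskip
We shall twice use the following elementary fact, which is proved by induction. For non-negative numbers $y_j$ and $b>1$,
\begin{equation}\label{iter}
y_{j+1}\le Kb^jy_j^2\ \text{ for all }j\ge0\quad\text{and}\quad Kby_0\le1\qquad\Longrightarrow\qquad y_j\le b^{-j}y_0 .
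\end{equation}

\section{Exterior mass and control of concentration}

\subsection{Cut-off errors are quadratic in the mass}

For a Lipschitz function $\zeta:\R^d\to[0,1]$ and $\delta>0$, put
\[
\Rr[f;\zeta,\delta]=\int\Big\{\zeta^Nf^m+\delta^{-1}\zeta^{N-1}f|\nabla f|+\delta^{-2}\zeta^{N-2}f^2\Big\}\dd x .
\]

\begin{lm}[Weighted interpolation]\label{wi}
For all $K,\eps>0$ there are $\eta_*,C_*>0$, depending only on $d,K,\eps$, with the following property. If $0\le f\in L^1\cap H^1$, $|\nabla\zeta|\le K/\delta$ and $\eta:=\int_{\{\zeta>0\}}f\le\eta_*$, then
\[
\Rr[f;\zeta,\delta]\le\eps\int\zeta^N|\nabla f|^2\dd x+C_*\delta^{-N}\eta^2 .
\]
\end{lm}

\noindent{\bf Proof:} In this proof $C$ may depend on $K$. Let
\[
A=\int\zeta^N|\nabla f|^2,\qquad P=\int\zeta^Nf^m,\qquad X=\delta^{-2}\int\zeta^df^2 .
\]
We first show that
\begin{equation}\label{P}
P\le C\eta^{2/d}(A+X).
\end{equation}
If $d\ge3$, let $g=\zeta^{N/2}f$. Then $\|\nabla g\|_2^2\le C(A+X)$, and H\"older's inequality gives $P\le\eta^{2/d}\|g\|^2_{2d/(d-2)}$. Now apply Sobolev's inequality.

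If $d\le2$, let $g=\zeta^{N/2}f^{3/2}$. By the Cauchy--Schwarz inequality, $\|\nabla g\|_1^2\le C\eta(A+X)$. For $d=1$ we have $P\le\eta\|g\|_\infty^2$, and for $d=2$ we have $P=\|g\|_2^2$. In both cases this norm of $g$ is at most $C\|\nabla g\|_1$, and \eqref{P} follows.

Next, $\zeta^df^2=(\zeta^Nf^m)^{d/N}f^{2/N}$. By H\"older's inequality, \eqref{P} and Young's inequality, for any $\eps'\in(0,1/2)$,
\[
X\le\delta^{-2}P^{d/N}\eta^{2/N}\le C\delta^{-2}\eta^{4/N}(A+X)^{d/N}\le\eps'(A+X)+C_{\eps'}\delta^{-N}\eta^2 .
\]
Thus $X\le2\eps'A+2C_{\eps'}\delta^{-N}\eta^2$. The middle term of $\Rr$ is at most $\sqrt{AX}\le\eps A/4+X/\eps$. It remains to choose $\eps'$ and $\eta_*$ small. \hfill$\square$

\subsection{The energy controls the exterior mass}

For $f\ge0$ we write $\eta_f(s)=\int_{|x|>s}f\dd x$. The essential feature of the next estimate is that it is {\em linear} in the energy.

\begin{prop}[Exterior mass bound]\label{ext}
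There is $\eps_0>0$, depending only on $d$, with the following property. Let $0<\ell\le r$, let $f\in\X_M$ with $M_c/2\le M\le M_c$, and assume that
\[
\eta_f(r)\le\eps_0(\ell/r)^N .
\]
Then
\begin{equation}\label{ext1}
\eta_f(r+\ell)\le Cr^NE[f]\qquad\text{and}\qquad \Ss[f;\nabla\phi_{2r}]\ge0 .
\end{equation}
\end{prop}

\noindent{\bf Proof:} We take $\eps_0\le M_c/8$. Let $\mathcal Q$ denote either $E[f]$ or $N^{-1}\Ss[f;\nabla\phi_{2r}]$. We prove in both cases that
\begin{equation}\label{goal}
\mathcal Q\ge c\,r^{-N}\eta_f(r+\ell).
\end{equation}
If $\eta_f(r+\ell)=0$, then $f$ is supported in $\overline B_{2r}$, and both quantities equal $E[f]\ge0$. So we assume that $\eta_f(r+\ell)>0$.

\smallskip
{\it Step 1: Splitting at an arbitrary radius.} Let $r\le a<a+\delta\le r+\ell$, and set
\[
\zeta_0=\min\{1,(|x|-a)_+/\delta\},\qquad\chi=1-\zeta_0^N .
\]
Let $\zeta_1=1$ if $\mathcal Q=E[f]$, and $\zeta_1=(\Delta\phi_{2r}/d)^{1/N}$ otherwise. The choice of $\beta$ gives
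\[
0<\Delta\phi_{2r}\le d,\qquad|\nabla\Delta\phi_{2r}|\le Cr^{-1}\Delta\phi_{2r}.
\]
Hence $\zeta:=\zeta_0\zeta_1$ takes values in $[0,1]$, satisfies $|\nabla\zeta|\le C/\delta$, and equals $\zeta_0$ in $B_{2r}$. We write $\Rr=\Rr[f;\zeta,\delta]$.

Split all terms of $\mathcal Q$, except the last term of \eqref{stress}, according to $1=\chi^2+(1-\chi^2)$. On the support of $\chi$ we have $D^2\phi_{2r}={\rm Id}$, and everywhere $D^2\phi_{2r}\ge0$ and $\zeta_0^N\le1-\chi^2\le2\zeta_0^N$. The last term of \eqref{stress} is supported in $\{|x|\ge2r\}$, where $\zeta=\zeta_1$, so it is bounded by $C\Rr$. Since $d/(2N)\ge1/6$, we obtain in both cases
\[
\mathcal Q\ge\int\chi^2\Big(\frac12|\nabla f|^2-\frac1mf^m\Big)+\frac16\int\zeta^N|\nabla f|^2-C\Rr .
\]
We have $|\nabla\chi|\le N\delta^{-1}\zeta^{N-1}$ and $0\le\chi^2-\chi^m\le2\zeta^N$. Therefore the first integral is at least $E[\chi f]-C\Rr$.

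The function $\chi f$ belongs to $H_0^1(B_{2r})$, and its mass lies between $M_c/4$ and $M_c-\eta_f(a+\delta)$. The lower bound and Poincar\'e's inequality give $\|\nabla(\chi f)\|_2^2\ge cr^{-N}$. The upper bound and \eqref{GN} then give
\[
E[\chi f]\ge c_0\,r^{-N}\eta_f(a+\delta).
\]
If $\eps_0$ is small, Lemma~\ref{wi} applies, and we arrive at
\begin{equation}\label{split}
\mathcal Q\ge c_0\,r^{-N}\eta_f(a+\delta)-C_0\,\delta^{-N}\eta_f(a)^2 ,
\end{equation}
where $c_0$ and $C_0$ depend only on $d$.

\smallskip
{\it Step 2: Choice of the radius.} Let
\[
a_j=r+\ell(1-2^{-j}),\qquad\delta_j=a_{j+1}-a_j,\qquad y_j=\eta_f(a_j).
\]
Suppose that $C_0\delta_j^{-N}y_j^2>\frac12c_0r^{-N}y_{j+1}$ for every $j\ge0$. Then $y_{j+1}\le C(r/\ell)^N2^{Nj}y_j^2$. For small $\eps_0$, \eqref{iter} gives $y_j\to0$, which contradicts $y_j\ge\eta_f(r+\ell)>0$. So the opposite inequality holds for some $j$. For this $j$, \eqref{split} gives $\mathcal Q\ge\frac12c_0r^{-N}y_{j+1}$, and \eqref{goal} follows. \hfill$\square$

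\medskip
We fix $\eps_0$ from now on, small enough also for the application of Lemma~\ref{wi} in Section 4.1.

\begin{thm}[The second Lyapunov functional]\label{lyap}
Let $\eps_1=\eps_0/8$, and let $h$ be a dissipative solution with $M_c/2\le M\le M_c$. Then for all $r>0$ and $0\le s\le t$,
\[
\Hh_r[h(t)]\ge\min\big\{\Hh_r[h(s)],\ \eps_1r^2\big\}.
\]
\end{thm}

\noindent{\bf Proof:} Since $\phi_r\ge r^2/8$ outside $B_{r/2}$, we have
\begin{equation}\label{cheb}
\Hh_r[f]\le\eps_1r^2\quad\Longrightarrow\quad\eta_f(r/2)\le\eps_0 .
\end{equation}
In that case Proposition~\ref{ext}, with both radii equal to $r/2$, gives $\Ss[f;\nabla\phi_r]\ge0$. By \eqref{weak}, the function $t\mapsto\Hh_r[h(t)]$ is absolutely continuous, and its derivative is non-negative almost everywhere on the set where it is at most $\eps_1r^2$. \hfill$\square$

\subsection{Concentration control for the energy}

For $f\in\X_M$ let $\Lambda[f]=\|\nabla f\|_2^{-2/N}$. This is the width of $f$ as measured by its gradient.

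\begin{lm}[Localization]\label{loc}
There is $\eps_2>0$, depending only on $d$, with the following property. If $f\in\X_M$ has center of mass $0$, $M_c/2\le M\le M_c$ and $E[f]\le\eps_2\|\nabla f\|_2^2$, then, with $\Lambda=\Lambda[f]$,
\[
\int|x|f\dd x\le C\Lambda+C\Lambda^{N/2}\sqrt{E[f]\,I[f]} .
\]
\end{lm}

\noindent{\bf Proof:} The function $g=\Lambda^df(\Lambda\,\cdot)$ satisfies $\|\nabla g\|_2=1$ and $E[g]\le\eps_2$. By Lemma~\ref{cc}, if $\eps_2$ is small, $g$ lies within $\eps_0$ in $L^1$ of a translate of $U_{r_0}$. So there is a point $z$ such that $f$ has mass at most $\eps_0$ outside $B(z,r_0\Lambda)$.

Let $\eta$ be the mass of $f$ outside $B(z,2r_0\Lambda)$. Then $\eta\le\eps_0\le M/4$, and Proposition~\ref{ext}, centered at $z$, gives $\eta\le C\Lambda^NE[f]$. Put $Y=\int|x-z|f$. Since the center of mass is $0$, we have $M|z|\le Y$ and $\int|x-z|^2f=I[f]+M|z|^2$. By the Cauchy--Schwarz inequality,
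\[
Y\le2r_0M_c\Lambda+\sqrt{\eta I[f]}+\sqrt{\eta M}\,|z|\le C\Lambda+C\Lambda^{N/2}\sqrt{E[f]I[f]}+\frac Y2 .
\]
Finally, $\int|x|f\le Y+M|z|\le2Y$. \hfill$\square$

\begin{cl}[Uniform gradient bound]\label{bound}
Let $h$ be a dissipative solution with $M_c/2\le M\le M_c$ and center of mass $0$. Then $\sup_t\|h(t)\|_{H^1}$ is bounded in terms of $d$, upper bounds for $e(0)$ and $I(0)$, and a positive lower bound for $\Hh_1[h(0)]$.
\end{cl}

\noindent{\bf Proof:} Suppose that $\|\nabla h(t)\|_2^2\ge\max\{1,e(0)/\eps_2\}$. Then $\Lambda[h(t)]\le1$. Theorem~\ref{lyap} and Lemmas~\ref{loc} and \ref{mom} give
\[
\min\{\Hh_1[h(0)],\eps_1\}\le C\int|x|\,h(t)\dd x\le C\Lambda[h(t)]\Big(1+\sqrt{e(0)I(0)}\Big).
\]
This bounds $\|\nabla h(t)\|_2$. The $L^2$ norm is then bounded by Nash's inequality. \hfill$\square$

\section{Proof of the main results}

\subsection{Absorption of the exterior mass}

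The following proposition is the core of the paper. It does not require the center of mass to be $0$.

\begin{prop}[Small exterior mass forces compact support]\label{key}
Let $h$ be a dissipative solution of mass $M_c$, and let $0<\ell\le r$. Assume that
\begin{equation}\label{hyp}
\eta_{h(t)}(r)\le\eps_0(\ell/r)^N\qquad\text{for all }t\ge0 .
\end{equation}
Then $I_\infty:=\lim_{t\to\infty}I(t)$ is finite, and for all $t\ge0$,
\begin{equation}\label{radius}
\supp h(t)\subset\overline B_{r+\ell+L},\qquad L=C_1\Big(r^N\big(I_\infty-I(0)\big)\Big)^{1/(N+2)},
\end{equation}
where $C_1$ depends only on $d$.
\end{prop}

\noindent{\bf Proof:} Fix a unit vector $\nu$, and set
\[
\mu_a(t)=\int_{\{x\cdot\nu>a\}}h(t,x)\dd x .
\]
By \eqref{hyp} and Proposition~\ref{ext}, for all $a\ge r+\ell$ and $t\ge0$,
\begin{equation}\label{mu}
\mu_a(t)\le\eps_0\qquad\text{and}\qquad\mu_a(t)\le Cr^Ne(t).
\end{equation}

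{\it Step 1: The absorption inequality.} We claim that for $a\ge r+\ell$, $\delta>0$ and $t\ge0$,
\begin{equation}\label{abs}
\mu_{a+\delta}(t)\le C\delta^{-N-2}\int_t^\infty\mu_a(s)^2\dd s .
\end{equation}
Fix a smooth function $\theta:\R\to[0,1]$, not identically zero and supported in $[0,1/2]$. Let $\Psi$ vanish on $(-\infty,0]$ and satisfy $\Psi''(s)=\theta(s/\delta)^N$. Then $0\le\Psi(s)\le\delta s_+$ for all $s$, and $\Psi(s)\ge c\delta^2$ for $s\ge\delta$. Put
\[
\psi(x)=\Psi(x\cdot\nu-a),\qquad\zeta(x)=\theta\big((x\cdot\nu-a)/\delta\big).
\]
The function $\psi$ is convex, $\Delta\psi=\zeta^N$, and $|\nabla\Delta\psi|\le C\delta^{-1}\zeta^{N-1}$. By \eqref{stress}, the first bound in \eqref{mu}, and Lemma~\ref{wi},
\[
\Ss[h;\nabla\psi]\ge\frac12\int\zeta^N|\nabla h|^2-C\Rr[h;\zeta,\delta]\ge-C\delta^{-N}\mu_a^2 .
\]
Hence \eqref{weak} gives, for $T>t$,
\[
c\delta^2\mu_{a+\delta}(t)\le\int\psi\,h(t)\le\int\psi\,h(T)+C\delta^{-N}\int_t^T\mu_a(s)^2\dd s .
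\]
By the Cauchy--Schwarz inequality and \eqref{mu},
\[
\int\psi\,h(T)\le\delta\sqrt{\mu_a(T)I(T)}\le C\delta\,r^{N/2}\sqrt{e(T)I(T)} .
\]
This tends to $0$ as $T\to\infty$, by Lemma~\ref{mom}. The claim follows.

\smallskip
{\it Step 2: The second moment is bounded.} Take $\delta=a$ in \eqref{abs}. By \eqref{mu} and Lemma~\ref{mom}, for $a\ge r+\ell$,
\[
\sup_{t\ge0}\mu_{2a}(t)\le Cr^{2N}a^{-N-2}\int_0^\infty e(s)^2\dd s\le Ka^{-N-2},
\]
where $K$ is finite and does not depend on $a$ or $\nu$. Apply this with $\nu$ equal to each of the $2d$ coordinate directions. Since $N+2>2$, it follows that $I_\infty<\infty$.

\smallskip
{\it Step 3: Iteration.} Define $y(a)=\sup_{t>0}t\,\mu_a(t)$. By \eqref{mu} and the first inequality of \eqref{mom1},
\[
y(r+\ell)\le Cr^N\big(I_\infty-I(0)\big).
\]
If the right side vanishes, then $y(r+\ell)=0$. Otherwise, insert $\mu_a(s)\le y(a)/s$ into \eqref{abs} to get
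\[
y(a+\delta)\le C\delta^{-N-2}y(a)^2 .
\]
The numbers $y_j=y\big(r+\ell+L(1-2^{-j})\big)$ therefore satisfy
\[
y_{j+1}\le CL^{-N-2}\,2^{(N+2)j}\,y_j^2 .
\]
If $C_1$ is large, \eqref{iter} applies and $y_j\to0$.

In either case $\mu_{r+\ell+L}(t)=0$ for all $t>0$, and also for $t=0$ by continuity in $L^1$. Since $\nu$ is arbitrary, this is \eqref{radius}. \hfill$\square$

\subsection{Large time asymptotics}

\noindent{\bf Proof of Theorem~\ref{main}:} The two alternatives exclude each other. Assume that (B) fails.

\smallskip
{\it Step 1: The exterior mass is small at all times.} There are times $t_k\to\infty$ and a number $K$ such that
\begin{equation}\label{first}
\int|x|\,h(t_k)\dd x\le K .
\end{equation}
This is clear if the first moment does not tend to infinity. In the remaining case $\|h(t)\|_{H^1}$ does not tend to $0$, so by Nash's inequality $\|\nabla h(t_k)\|_2$ is bounded below along some sequence $t_k\to\infty$. Since $e(t_k)\to0$ and $eI$ is bounded, Lemma~\ref{loc} gives \eqref{first} for large $k$.

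By \eqref{first}, $\Hh_R[h(t_k)]\le CKR$. Fix $R$ so large that $CKR<\eps_1R^2$. Any time $s\ge0$ precedes some $t_k$, so Theorem~\ref{lyap} forces $\Hh_R[h(s)]<\eps_1R^2$. By \eqref{cheb}, hypothesis \eqref{hyp} holds with $r=\ell=R/2$. Proposition~\ref{key} shows that all the $h(t)$ are supported in one ball, and that $I(t)\to I_\infty<\infty$.

\smallskip
{\it Step 2: Convergence.} By Corollary~\ref{bound} and Rellich's theorem, every sequence of times tending to infinity has a subsequence along which $h(t)$ converges to some $f$, weakly in $H^1$ and strongly in $L^1\cap L^m$. The limit has mass $M_c$, center of mass $0$ and second moment $I_\infty$, and $E[f]\le\lim e(t)=0$. By Lemma~\ref{gn}, $f=U_\lambda$, where
\[
\lambda^2I[U]=I_\infty .
\]
Thus the limit does not depend on the subsequence. The convergence is strong in $H^1$, because
\[
\|\nabla h(t)\|_2^2=2E[h(t)]+\frac2m\int h(t)^m\ \longrightarrow\ \frac2m\int U_\lambda^m=\|\nabla U_\lambda\|_2^2 .
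\]

{\it Step 3: The supports.} We have $I(t)\le\lambda^2I[U]$ for all $t$. By Chebyshev's inequality, \eqref{hyp} holds with $r=\ell=\lambda\sqrt{I[U]/\eps_0}$. For this choice $L\le C\lambda$ in \eqref{radius}, which proves \eqref{supp}.

Now fix $0<\ell\le\lambda$. If $t_0\in\Sigma$, then $h(t_0+\cdot)$ is a dissipative solution. For large $t_0$ it satisfies \eqref{hyp} with $r=\lambda$, because $h(t)\to U_\lambda$ in $L^1$. Moreover $I_\infty-I(t_0)\to0$ as $t_0\to\infty$. Hence $\supp h(t)\subset\overline B_{\lambda+2\ell}$ for all large $t$. On the other hand $U_\lambda>0$ in $B_\lambda$, so every open ball that meets $B_\lambda$ meets $\supp h(t)$ for all large $t$. This is the Hausdorff convergence. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{inst}:} We may assume that $\ell\le1$ and $\kappa<M_c$. Apply Theorem~\ref{main} after a translation. Alternative (B) is impossible, since $\int_{B_1}h(t)\ge M_c-\kappa$ for all $t$. So $h(t)$ converges to a droplet $V=U_\lambda(\cdot-z)$ with $\|V-U\|_1\le\kappa$, and $I_\infty=I[V]$.

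As $\kappa\to0$, the bound $\|V-U\|_1\le\kappa$ forces $(\lambda,z)\to(1,0)$. Also
\[
I(0)\ge\int_{B_1}|x|^2h(0)\dd x\ge I[U]-\kappa .
\]
Therefore $I_\infty-I(0)\le\omega(\kappa)$, where $\omega$ depends only on $d$ and tends to $0$ with $\kappa$.

Finally, $\eta_{h(t)}(1)\le\kappa$ for all $t$. Choose $\kappa$ so small that $\kappa\le\eps_0(\ell/2)^N$ and $C_1\omega(\kappa)^{1/(N+2)}\le\ell/2$. Proposition~\ref{key}, with $r=1$ and $\ell/2$ in place of $\ell$, gives the result. \hfill$\square$

\medskip
\noindent{\bf Proof of Corollary~\ref{cor}:} For (i), choose $\ell>0$ such that $f$ is not supported in $\overline B_{1+\ell}$. The same is true of $h_0^s$ for every $s$, so Theorem~\ref{inst} applies. Part (ii) follows from Theorem~\ref{main}.

For (iii), the data supported in $\overline B_k$ form a closed subset of the complete metric space $\X_{M_c}$. This subset has empty interior, as one sees by taking convex combinations with a Gaussian of mass $M_c$. By Baire's theorem, the data without compact support form a dense $G_\delta$. \hfill$\square$

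\begin{remark}[Drift along the family of droplets]
\rm Half of the mass of $h(t)$ lies in a ball of radius $C\sqrt{I(t)}$, so Nash's inequality gives $\|\nabla h(t)\|_2^2\ge cI(t)^{-N/2}$. By \eqref{mom1},
\[
\frac{E[h(t)]}{\|\nabla h(t)\|_2^2}\le Ce(0)I(0)^{N/2}\qquad\text{for all }t\ge0 .
\]
For the data $h_0^s$ the right side tends to $0$ with $s$. By Lemma~\ref{cc}, when $s$ is small the solution is at all times close in $L^1$ to {\em some} droplet. In Corollary~\ref{cor}(ii), the radius of that droplet tends to infinity.
\end{remark}

\section{Construction of dissipative solutions}

We now verify that the results above apply to every initial datum. Below the critical mass we use the scheme of \cite{JKO} and the flow interchange estimate of \cite{MMS}, as in \cite{CEFF}. We give the steps because we need the precise form \eqref{edi} of the energy inequality.

\begin{prop}[Existence]\label{exist}
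For $0<M\le M_c$ and $h_0\in\X_M$, there is a dissipative solution with $h(0)=h_0$.
\end{prop}

\noindent{\bf Proof:} Bounded subsets of $\X_M$ are precompact in $L^q$ for $1\le q\le2m-2$, since $2m-2=2+4/d$ is less than the Sobolev exponent. The functional $\Ss[\,\cdot\,;\xi]$ is continuous on $H^1$, so $\D$ is lower semicontinuous for strong convergence in $H^1$.

\smallskip
{\it Step 1: The scheme for $M<M_c$.} By \eqref{GN}, $E$ controls $\|\nabla f\|_2^2$ on $\X_M$. Fix $\tau>0$ and put $h^0=h_0$. For $0<\sigma\le\tau$, let $h^k_\sigma$ minimize
\[
f\mapsto E[f]+\frac1{2\sigma}W_2^2(f,h^{k-1})
\]
over $\X_M$, and put $h^k=h^k_\tau$. Minimizers exist by the direct method. Let $\gamma$ be an optimal coupling of $h^k_\sigma$ and $h^{k-1}$. Transporting $h^k_\sigma$ along $\xi\in C_c^\infty$ gives
\[
\Ss[h^k_\sigma;\xi]=\frac1\sigma\iint(x-y)\cdot\xi(x)\dd\gamma(x,y).
\]
Consequently
\begin{equation}\label{slope}
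\D[h^k_\sigma]\le d^k_\sigma:=\sigma^{-2}W_2^2(h^k_\sigma,h^{k-1}),
\end{equation}
and, by Taylor's formula,
\begin{equation}\label{dweak}
\Big|\int\phi\,(h^k-h^{k-1})-\tau\Ss[h^k;\nabla\phi]\Big|\le\frac12\|D^2\phi\|_\infty W_2^2(h^k,h^{k-1}).
\end{equation}
De Giorgi's identity \cite[Theorem 3.1.4]{AGS} states that
\begin{equation}\label{dg}
E[h^k]+\frac\tau2d^k_\tau+\frac12\int_0^\tau d^k_\sigma\dd\sigma=E[h^{k-1}].
\end{equation}
In particular $\sum_kW_2^2(h^k,h^{k-1})\le2\tau E[h_0]$.

Next let $H[f]=\int f\log f$. Along the heat flow $f_s=e^{s\Delta}h^k$,
\[
-\frac{\rm d}{{\rm d}s}E[f_s]=\int\big(\Delta f_s+f_s^{m-1}\big)\Delta f_s\ge\frac12\|\Delta f_s\|_2^2-\frac12\int f_s^{2m-2}.
\]
The heat flow also satisfies $W_2^2(f_s,h^{k-1})-W_2^2(h^k,h^{k-1})\le2s\big(H[h^{k-1}]-H[f_s]\big)$. Using $f_s$ as a competitor for $h^k$ and letting $s\to0$, as in \cite{MMS}, we obtain
\begin{equation}\label{h2}
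\tau\|\Delta h^k\|_2^2\le2H[h^{k-1}]-2H[h^k]+\tau\int(h^k)^{2m-2}.
\end{equation}

{\it Step 2: The limit $\tau\to0$.} For $t=(k-1)\tau+\sigma$ with $0<\sigma\le\tau$, put $\bar h_\tau(t)=h^k$ and $\tilde h_\tau(t)=h^k_\sigma$. On bounded time intervals both curves are bounded in $\X_M$, and
\[
W_2^2\big(\bar h_\tau(t),\bar h_\tau(s)\big)\le2E[h_0]\,(|t-s|+\tau),\qquad W_2\big(\bar h_\tau(t),\tilde h_\tau(t)\big)=O(\sqrt\tau).
\]
Along a subsequence, both therefore converge in $L^1\cap L^{2m-2}$, for every $t$, to a curve $h$ that is continuous in $L^1$.

The entropy $H$ is bounded on bounded subsets of $\X_M$. So \eqref{h2} bounds $\bar h_\tau$ in $L^2_{\rm loc}(H^2)$, and by interpolation $\bar h_\tau\to h$ in $L^2_{\rm loc}(H^1)$. Summing \eqref{dweak} and passing to the limit gives \eqref{weak}.

Along a further subsequence, $\bar h_\tau(t)$ and $\bar h_\tau(t-\tau)$ converge to $h(t)$ in $H^1$ for almost every $t$. Since $E[\tilde h_\tau(t)]\le E[\bar h_\tau(t-\tau)]$, the same is true of $\tilde h_\tau(t)$. Now sum \eqref{dg}, and use \eqref{slope}, the lower semicontinuity of $\D$ and Fatou's lemma. This gives \eqref{edi}. From \eqref{h2} we also retain
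\begin{equation}\label{h2b}
\int_0^T\|\Delta h\|_2^2\dd t\le2H[h_0]-2H[h(T)]+\int_0^T\!\!\int h^{2m-2}\dd x\dd t .
\end{equation}

{\it Step 3: The critical mass.} We may assume that $h_0$ has center of mass $0$. For $j\ge2$, let $h_j$ be the solution from Step 2 with datum $(1-1/j)h_0$. By Corollary~\ref{bound}, the $h_j$ are bounded in $H^1$, uniformly in $j$ and $t$. Their second moments are locally uniformly bounded, since $I'=2Ne$. By \eqref{weak} they are equicontinuous as distributions, and by \eqref{h2b} they are bounded in $L^2_{\rm loc}(H^2)$.

As in Step 2, a subsequence converges in $C_{\rm loc}(L^1\cap L^m)$, in $L^2_{\rm loc}(H^1)$, and in $H^1$ for $t=0$ and for almost every $t$. Both \eqref{weak} and \eqref{edi} pass to the limit. \hfill$\square$

\end{document}
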